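\documentclass{article}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\begin{document}

\title{A Short Proof that Minimizing Numerical Summation Error Is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The worst-case rounding error in a floating-point sum of $n$ numbers
depends on the order of the additions. Kao and Wang proved that finding
the best order is NP-hard when both signs occur. Their proof determines
the structure of an optimal addition tree through ten lemmas. We give a
proof that needs one short lemma and no rearrangement of trees. It shows
NP-hardness in the strong sense, even for integers whose sum is zero. We
also give brief proofs of their two linear-time approximation ratios,
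$2(\lceil\log(n-1)\rceil+1)$ for sorted inputs of mixed sign and
$\lceil\log\log n\rceil$ for unsorted inputs of one
sign.\footnote{We write $\log$ for $\log_2$.}
\end{abstract}

\section{Introduction}\label{sec:intro}

Floating-point addition is not associative, so the accuracy of a computed
sum depends on how its terms are grouped (see \cite{Hig93}). Let
$X=\{x_1,\ldots,x_n\}$ be a multiset of $n\ge2$ nonzero real numbers with
sum $S_n$. We study the problem, posed by Kao and Wang \cite{KW00}, of
choosing the grouping with the smallest worst-case error.

A grouping is described by an \emph{addition tree} over $X$. This is a
rooted binary tree whose leaves are the $n$ members of $X$ and in which
each internal node has two children and takes their sum as its value. We
use the same symbol for a node and its value, but nodes with equal values
remain distinct. In the usual model of rounding, each addition has a
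relative error of at most $\alpha$, the unit roundoff. To first order in
$\alpha$, an internal node $p$ then contributes at most $\alpha|p|$ to the
final error. Accordingly, we use the following definitions from
\cite{KW00}.
\begin{itemize}
\item A tree $T$ has \emph{cost} $C(T)=\sum_p|p|$, where $p$ ranges over
its internal nodes, and \emph{worst-case error} $E(T)=\alpha\,C(T)$.
\item The least values of $C(T)$ and $E(T)$ among the addition trees over
$X$ are $C_n^*$ and $E_n^*$. A tree that attains them is \emph{optimal}.
\end{itemize}

In \S\ref{sec:hard} we give a new proof of the theorem of Kao and Wang
that computing an optimal tree is NP-hard if $X$ has members of both
signs. Their proof, the only earlier one that we know, reduces from
3-PARTITION. It introduces auxiliary summands, classifies the nodes by
their approximate values, and eliminates unwanted configurations one by
one by rearranging subtrees. We instead make two thirds of the summands so
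large that any tree within the cost bound must cancel them in pairs at
once. These cancellations use up the whole bound. Every remaining addition
must therefore yield zero, and this produces a solution of a numerical
matching problem.

Two ingredients have precedents. The cheap trees in \cite{KW00} also
consist of small groups that sum to zero and are then joined at no cost.
Dobler and N\"ollenburg \cite{DN25} proved strong NP-hardness for the
sequential problem of permuting numbers to minimize the sum of the
absolute prefix sums. They start from numerical three-dimensional
matching, leave one class of numbers unchanged, and shift the other two in
opposite directions. Our instance has the same shape. Their analysis
concerns the sign pattern of a sequence and does not treat trees. Ours
rests on taking the shift to be twice the entire cost bound.

In \S\ref{sec:approx}, which is independent of \S\ref{sec:hard}, we prove
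the two approximation guarantees of \cite{KW00}. The algorithms there are
those of Kao and Wang, with one small change to the second. We only
shorten the analysis.

\section{Finding an optimal addition tree is NP-hard}\label{sec:hard}

The decision problem associated with optimal trees is the following.

\medskip
\noindent{\sc ADDITION TREE (AT)}

\noindent\emph{Instance:} Nonzero integers forming a multiset $X$, and an
integer cost bound.

\noindent\emph{Question:} Is the cost of some addition tree over $X$ at
most the bound?
\medskip

We reduce from a standard problem that appears next to 3-PARTITION in the
list of Garey and Johnson.

\medskip
\noindent{\sc NUMERICAL MATCHING WITH TARGET SUMS (NMTS)}

\noindent\emph{Instance:} Positive integers $a_1,\ldots,a_m$,
$b_1,\ldots,b_m$, and $c_1,\ldots,c_m$.

\noindent\emph{Question:} Can these $3m$ entries be split into $m$ triples
$(a_i,b_j,c_k)$, each satisfying $a_i+b_j=c_k$?

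\begin{fact}[{\cite[Problem SP17]{GJ79}; see also \cite{HWW08}}]
\label{fact:nmts}
{\rm NMTS} is strongly NP-complete. That is, it is NP-complete even when
all entries are bounded by a fixed polynomial in $m$.
\end{fact}

Given an instance of NMTS, put $A=a_1+\cdots+a_m$. We may assume that
\begin{equation}\label{eq:balance}
A+\sum_{j=1}^m b_j=\sum_{k=1}^m c_k,
\end{equation}
since otherwise the answer is plainly no. Let $X$ consist of the $3m$
numbers
\[
a_1,\ldots,a_m;\qquad
2A+b_1,\ldots,2A+b_m;\qquad
-2A-c_1,\ldots,-2A-c_m.
\]
Call the first $m$ of them \emph{small} and the others \emph{large}.

\begin{lemma}\label{lem:main}
Some addition tree over $X$ has cost at most $A$ if and only if the
{\rm NMTS} instance has a solution.
\end{lemma}

\begin{proof}
Suppose that there is a solution. For each of its triples
$(a_i,b_j,c_k)$, add $2A+b_j$ to $-2A-c_k$ to obtain $-a_i$, and then add
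$a_i$ to obtain $0$. Add the $m$ zeros in any order. The cost is $A$.

Conversely, suppose that $C(T)\le A$. Then every node of $T$ other than a
large leaf has absolute value at most $A$. Let $x$ be a large leaf and $p$
its parent. Since $|x|>2A$ and $|p|\le A$, the sibling $p-x$ has absolute
value greater than $A$ and sign opposite to that of $x$. It is therefore a
large leaf of the opposite sign. Thus the large leaves form $m$ sibling
pairs $\{2A+b_j,\,-2A-c_k\}$. By (\ref{eq:balance}), the parents
$p_1,\ldots,p_m$ of these pairs sum to $-A$, so
\[
|p_1|+\cdots+|p_m|\ \ge\ A\ \ge\ C(T).
\]
Hence every internal node other than $p_1,\ldots,p_m$ is zero.

In particular, the parent of each small leaf $a_i$ is zero, so its sibling
has value $-a_i$. No leaf has a value in $[-A,0)$. The sibling is thus a
nonzero internal node, that is, one of $p_1,\ldots,p_m$. If its children
are $2A+b_j$ and $-2A-c_k$, then $a_i+b_j=c_k$. Distinct small leaves have
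distinct siblings, so the $m$ triples obtained in this way use every entry
exactly once.
\end{proof}

\begin{theorem}\label{thm:hard}
Computing an optimal addition tree for numbers of mixed sign is NP-hard.
It remains NP-hard, and {\rm AT} is NP-complete, when the $n$ numbers are
nonzero integers that sum to zero and are bounded in absolute value by a
fixed polynomial in $n$.
\end{theorem}

\begin{proof}
The multiset $X$ above is computable in polynomial time. Its $n=3m$
members are nonzero integers of both signs, and they sum to zero by
(\ref{eq:balance}). Their absolute values are at most $2m+1$ times the
largest entry of the NMTS instance. By Fact~\ref{fact:nmts} and
Lemma~\ref{lem:main}, AT is NP-hard on such multisets. The cost of a given
tree can be evaluated in polynomial time, so AT lies in NP, and any
algorithm that finds an optimal tree decides AT.
\end{proof}

\section{Approximating the optimal tree}\label{sec:approx}

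As in \cite{KW00}, an arithmetic operation or a comparison takes unit
time. Write $d_T(x)$ for the depth of a leaf $x$ in $T$. This leaf
contributes to exactly $d_T(x)$ internal nodes, so
\begin{equation}\label{eq:depth}
C(T)\le\sum_{x\in X}|x|\,d_T(x),
\end{equation}
with equality when all members of $X$ have the same sign. A
\emph{balanced} tree with $k$ leaves has depth $\lceil\log k\rceil$ and can
be built in $O(k)$ time.

\subsection{Inputs of mixed sign}

Assume that both signs occur in $X$. List the positive members as
$u_1\ge u_2\ge\cdots$ and the absolute values of the negative members as
$v_1\ge v_2\ge\cdots$. Pad each list with zeros to length $n$, and set
$D=\sum_{i=1}^n|u_i-v_i|$.

\begin{lemma}\label{lem:lower}
Every addition tree $T$ over $X$ satisfies $D\le 2C(T)$.
\end{lemma}

\begin{proof}
If $u\ge u'$ and $v\ge v'$, then $|u-v|+|u'-v'|\le|u-v'|+|u'-v|$, by the
convexity of the absolute value. Removing inversions one at a time shows
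that $D$ is the least total absolute difference of any perfect matching
between the two lists.

Group the leaves of $T$ by their parents, and let $\sigma(G)$ be the sum
of a group $G$. When a group has two leaves of opposite signs, match their
list entries to each other. Match every other nonzero entry to a zero of
the other list, and match the remaining zeros among themselves. This is
possible because each list has as many zeros as the other has nonzero
entries. The total absolute difference is $\sum_G|\sigma(G)|$, which is
therefore at least $D$.

Let $p$ be the parent of the leaves in $G$. If $G$ has two leaves, then
$|\sigma(G)|=|p|$. If it has one, then that leaf has an internal sibling
$w$, and $|\sigma(G)|\le|p|+|w|$. An internal node occurs at most once as
$p$ and at most once as $w$, so $\sum_G|\sigma(G)|\le2C(T)$.
\end{proof}

\begin{algorithm}\label{alg:mixed}\leavevmode
\begin{enumerate}
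\item For every $i$ such that $u_i$ and $v_i$ are both nonzero, add $u_i$
to $-v_i$.
\item Join the results and the unused members of $X$ by a balanced tree.
\end{enumerate}
\end{algorithm}

\begin{theorem}
On sorted $X$, Algorithm~\ref{alg:mixed} runs in $O(n)$ time and builds a
tree $T$ with $E(T)\le2(\lceil\log(n-1)\rceil+1)E_n^*$.
\end{theorem}

\begin{proof}
The time bound is clear. Step 1 costs at most $D$. It performs at least
one addition, so Step 2 joins at most $n-1$ numbers, whose absolute values
total $D$. By (\ref{eq:depth}), Step 2 costs at most
$\lceil\log(n-1)\rceil D$. Finally, $D\le2C_n^*$ by
Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Inputs of one sign}

By symmetry, assume that all members of $X$ are positive. Equality then
holds in (\ref{eq:depth}), and the following classical result applies.

\begin{fact}[Huffman \cite{Huf52}]\label{fact:huffman}
For $r$ positive weights, a binary tree with these weights as its leaves
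that minimizes the sum of weight times depth can be found in
$O(1+r\log r)$ time.
\end{fact}

The next algorithm has an integer parameter $t\ge0$. Kao and Wang weight
each block by its largest member. We weight it by its sum.

\begin{algorithm}\label{alg:single}\leavevmode
\begin{enumerate}
\item Split $X$ into $r=\lceil n/2^t\rceil$ nonempty blocks of size at
most $2^t$.
\item Add up each block by a balanced tree, obtaining sums
$s_1,\ldots,s_r$.
\item Join $s_1,\ldots,s_r$ by the tree of Fact~\ref{fact:huffman}.
\end{enumerate}
\end{algorithm}

\begin{theorem}
Algorithm~\ref{alg:single} runs in $O(n+r\log r)$ time and builds a tree
$T$ with $C(T)\le C_n^*+tS_n$. For $n\ge3$ and
$t=\lceil\log\log n\rceil-1$, it runs in $O(n)$ time and
$E(T)\le\lceil\log\log n\rceil E_n^*$.
\end{theorem}

\begin{proof}
The first time bound follows from Fact~\ref{fact:huffman}. By
(\ref{eq:depth}), Step 2 costs at most $tS_n$. To bound Step 3, take an
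optimal tree over $X$. From the $j$th block keep one leaf of least depth,
say depth $d_j$, and relabel it $s_j$. Delete all subtrees that contain no
kept leaf, and suppress the nodes left with one child. No depth increases,
so the resulting tree over $s_1,\ldots,s_r$ costs at most
$\sum_j s_jd_j\le C_n^*$. The tree of Step 3 costs no more than this one.

For the stated value of $t$ we have $2^t\ge(\log n)/2$, so
$r\log r=O(n)$. The root alone gives $C_n^*\ge S_n$, and hence
$C(T)\le(1+t)C_n^*$.
\end{proof}

\end{document}
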